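\documentclass{amsart}

\usepackage{amsthm, amsfonts, amssymb, amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\O}{{\mathcal O}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\def\geq{\geqslant}
\def\leq{\leqslant}

\begin{document}

\title[Rationality of varieties with canonical curve sections]{On the rationality of varieties with canonical curve sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We study the rationality of rationally connected varieties $X\subset \p^{p+n-2}$ of dimension $n$, with arbitrary singularities, that are not cones and whose curve sections are canonical curves of genus $p$. We prove that, apart from five explicit families, $X$ is rational if: (1) $n=3$ and $p\geq 10$; (2) $n=4$ and $p\geq 7$; (3) $n\geq 5$ and $p\geq 5$. There are no exceptions for $n\geq 6$. This extends to all dimensions Ciliberto's theorem that Gorenstein Fano threefolds with canonical singularities and genus $p\geq 17$ are rational, and it gives the optimal bounds on the genus in dimensions 3 and 4.\end{abstract}

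\maketitle

\section{Introduction}

Varieties whose curve sections are canonical curves have been a testing ground for rationality questions since the time of Fano. Those of low genus tend to be non--rational, those of high genus tend to be rational, and one would like to know where the change takes place.

We work over $\CC$. A \emph{variety with canonical curve sections} of \emph{genus} $p$ is an irreducible, non--degenerate variety $X\subset \p^{p+n-2}$ of dimension $n$ whose general curve section is a smooth canonical curve of genus $p$. The main examples are the Fano varieties with canonical singularities such that $-K_X\sim (n-2)H$, with $H$ very ample.

For threefolds with terminal Gorenstein singularities and Picard number 1, rationality has been studied by Prokhorov in \cite{P1,P2}. For threefolds with canonical Gorenstein singularities, Ciliberto proved in \cite[Thm. 5.1]{C} that $X$ is rational if $p\geq 17$. In higher dimension, smooth prime Fano varieties of coindex 3 are rational if $n\geq 4$ and $p\geq 7$ (see \cite{KP}), or if $n\geq 5$ and $p=6$ (see \cite[Prop. 4.2]{DK}). These results start from Mukai's description of such varieties in terms of homogeneous spaces, which does not hold for arbitrary singularities and class groups. Here we prove the following.

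\begin{theorem}\label{thm:main} Let $X\subset \p^{p+n-2}$ be a variety of dimension $n$ with canonical curve sections of genus $p$, which is not a cone. Assume that
$$
n=3,\ p\geq 10,\qquad \text{or}\qquad n=4,\ p\geq 7,\qquad \text{or}\qquad n\geq 5,\ p\geq 5.
$$
Then $X$ is birational to $B\times \p^{n-1}$ for a curve $B$, except possibly in the following cases:
\begin{itemize}
\item[(a)] $(n,p)=(3,13)$ and $X$ is isomorphic to a smooth cubic threefold;
\item[(b)] $(n,p)=(3,10)$ and $X$ is the blow--up of a smooth cubic threefold along a line;
\item[(c)] $(n,p)=(4,7)$ and $X$ is the product of $\p^1$ and a smooth cubic threefold;
\item[(d)] $(n,p)=(4,7)$ and $X$ is a double cover of a Del Pezzo fourfold of degree $6$, branched along a quadric section;
\item[(e)] $(n,p)=(5,5)$ and $X$ is birational to the product of $\p^1$ and a smooth cubic fourfold containing a plane.
\end{itemize}
In particular, outside these cases, $X$ is rational if it is rationally connected, or if it has rational (e.g., canonical) singularities.
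\end{theorem}

So there is no exception for $p\geq 14$ if $n=3$, for $p\geq 8$ if $n=4$, for $p\geq 6$ if $n=5$, and for $p\geq 5$ if $n\geq 6$. The first two bounds are optimal (see Remark \ref{rem:sharp}). For $n\geq 6$ the only varieties left out are quartic hypersurfaces and complete intersections of a quadric and a cubic.

In \S \ref{sec:prel} we use linear syzygies to divide our varieties into three classes. For $n\geq 4$, we treat those not cut out by quadrics in \S \ref{sec:trig} (see Theorem \ref{thm:trig}) and the quadric sections of Del Pezzo varieties in \S \ref{sec:dp} (see Theorem \ref{thm:dp}). The remaining class is the subject of \S \ref{sec:tan} (see Theorem \ref{thm:tan}). There we use tangential projections, an idea that we take from \cite{C}, where it is attributed to Fano, and that is used in the smooth case in \cite{KP}. The point is to project from the tangent space to a \emph{fourfold} section. Whatever $n$ is, this imposes only five conditions on hyperplanes, and it already makes the surface sections of the image birationally ruled. In \S \ref{sec:three} we deal with threefolds, running the minimal model programme as in \cite{P0,P1}, and in \S \ref{sec:end} we conclude the proof and discuss the exceptions.

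\section{Preliminaries}\label{sec:prel}

\subsection{Ruled surface sections} The Kodaira dimension $\kappa$ of a variety is that of a desingularization. We will often use the main result of \cite{CF}.

\begin{theorem}[Ciliberto--Fontanari]\label{thm:CF} Let $V$ be a non--degenerate projective variety of dimension $n\geq 3$, not a cubic hypersurface, whose general surface section $S$ has $\kappa(S)=-\infty$. Then $V$ is birational to $S\times \p^{n-2}$. In particular $V$ is rational if it is rationally connected.
\end{theorem}

In \cite{CF} the variety is linearly normal. One reduces to this case by taking the complete linear system of hyperplane sections on a desingularization.

\begin{lemma}\label{lem:kod} Let $S$ be an integral projective Gorenstein surface with $\omega_S\cong \O_S$. Then either $S$ is normal with at worst Du Val singularities, or $\kappa(S)=-\infty$.
\end{lemma}

\begin{proof} The canonical class of the minimal resolution of the normalization of $S$ is $-D$, with $D$ effective. One has $D=0$ only if the conductor is trivial and the resolution is crepant.\end{proof}

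\begin{remark}\label{rem:cubic} An integral cubic hypersurface with a double point is rational, and a triple point is a vertex. So a rationally connected, non--rational cubic is a smooth cubic of dimension at least 3, or a cone over one. In particular, a rationally connected cubic fourfold that contains a plane in its smooth locus is either smooth or rational, because smooth cubic threefolds contain no planes.
\end{remark}

\subsection{A first reduction}\label{ssec:red} From now on $X\subset \p^r$, with $r=p+n-2$, has dimension $n\geq 3$ and canonical curve sections of genus $p\geq 5$. Canonical curves are arithmetically Gorenstein. Hence $X$ is normal and arithmetically Gorenstein, and every linear section of the expected dimension $m$ has dualizing sheaf $\O(2-m)$.

If the general surface section has $\kappa=-\infty$, Theorem \ref{thm:main} follows from Theorem \ref{thm:CF}. By Lemma \ref{lem:kod} we may therefore assume:
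\begin{itemize}
\item[$(*)$] $X$ is not a cone, and its general surface section is a K3 surface with at worst Du Val singularities.
\end{itemize}

\begin{lemma}\label{lem:star} If $X$ satisfies $(*)$, so do its general linear sections of dimension at least $3$. The general threefold section $Y$ is a Fano threefold with canonical singularities, not covered by lines. Moreover $X$ is rationally connected.
\end{lemma}

\begin{proof} The lines of $X$ through a point $v$ fill up a proper closed subset of $X$. So $v$ is a vertex of only finitely many integral hyperplane sections. As $n<r$, the general hyperplane section is not a cone, and the first assertion follows by induction. The second one is \cite[Props. 2.1 and 2.5]{C}. Finally $Y$ is rationally connected by \cite{Z}, and two general points of $X$ lie on such a $Y$.
\end{proof}

\subsection{Linear syzygies} By a \emph{Del Pezzo variety} of degree $d$ we mean a variety, possibly a cone, whose general curve section is an elliptic normal curve of degree $d$. It is normal and arithmetically Gorenstein. If $d\geq 5$, it has \emph{property $N_2$}, i.e., its ideal is generated by quadrics, and the relations among them are generated by the linear ones. Varieties of minimal degree also have property $N_2$.

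Let $U$ be the space of quadratic forms vanishing on $X$. Given $x\in \p^r$, let $U_x\subset U$ be the subspace consisting of the forms $\sum l_i(x)q_i$, where $\sum l_iq_i=0$ runs through all relations with $q_i\in U$ and $l_i$ linear. The same definition applies to any variety. If the variety has property $N_2$ and does not contain $x$, then evaluating the presentation of its ideal at $x$ shows that
\begin{equation}\label{eq:N2}
U_x=\{q\in U: q(x)=0\}.
\end{equation}
The minimal resolution of $X$ restricts to that of a general curve section $C$. Hence $U$, the linear relations, and the spaces $U_x$ for $x\in \langle C\rangle$, are the same for $X$ and for $C$.

\begin{proposition}\label{prop:three} One of the following holds:
\begin{itemize}
\item[(i)] $C$ is trigonal or a plane quintic, and $X$ is a divisor in a variety $W$ of minimal degree $p-2$, which is respectively a rational normal scroll or a cone over the Veronese surface;
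\item[(ii)] $X=W\cap Q$, where $Q$ is a quadric and $W$ is a Del Pezzo variety of dimension $n+1$ and degree $p-1$;
\item[(iii)] $p\geq 7$, the ideal of $X$ is generated by quadrics, and $U_x$ has codimension at most $1$ in $U$ for a general point $x$ of a general secant line of $X$.
\end{itemize}
\end{proposition}

\begin{proof} We first look at $C$. If it is trigonal or a plane quintic, the quadrics through it generate the ideal of a surface $\Sigma$ of minimal degree. Otherwise they generate the ideal of $C$, by the Enriques--Petri theorem. In this case (ii) holds if $p=5$, so let $p\geq 6$.

If $C$ has Clifford index at least 3, then $p\geq 7$ and $C$ has property $N_2$ by \cite{S2,V}. Hence (iii) holds by \eqref{eq:N2}. If the Clifford index is 2, then $C$ is a plane sextic or it is tetragonal. A plane sextic is a quadric section of a Del Pezzo surface $\Sigma$ of degree 9.

Let $C$ be tetragonal. By \cite[\S 6]{S1} it lies on a threefold scroll $\FF$, and on the corresponding $\p^2$--bundle over $\p^1$ it is the complete intersection of two divisors
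$$
\{f_i=0\}\in |2H-b_iF|,\qquad b_1\geq b_2,\quad b_1+b_2=p-5,
$$
where $H$ is the hyperplane class and $F$ is a fibre. One has $b_2\geq 0$, because $C$ is cut out by quadrics. If $b_2=0$, then $C$ is a quadric section of the image $\Sigma$ of $\{f_1=0\}$, which has degree $p-1$ and elliptic normal curves as hyperplane sections (see again \cite[\S 6]{S1}).

If $b_2>0$, then $p\geq 7$ and we claim that (iii) holds. Let $t_0,t_1$ be coordinates on $\p^1$, let $h(t)$ be a form of degree $b_i-1$, and let $q_0,q_1\in U$ restrict to $t_0hf_i,t_1hf_i$. For every $m\in H^0(H-F)$, the cubic $(t_1m)q_0-(t_0m)q_1$ lies in the ideal of $\FF$. If $x\notin \FF$, the vectors $((t_0m)(x),(t_1m)(x))$ span $\CC^2$, and therefore $q_0,q_1\in U_x+I_2(\FF)$. Thus $U=U_x+I_2(\FF)$. By \eqref{eq:N2} applied to $\FF$, the space $U_x$ has codimension at most 1. The claim follows, because the secant variety of $C$ lies on no quadric.

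It remains to extend $\Sigma$, in the cases in which it has been defined. We show that all linear relations of $X$ involve only the subspace $U'\subset U$ corresponding to $I_2(\Sigma)$. If $\Sigma$ has minimal degree, then $U'=U$. Otherwise $U'$ is a hyperplane, and the linear relations of $C$ are those of $\Sigma$, since the ideal of $\Sigma$ is prime. So, by \eqref{eq:N2}, one has $U_z\subset U_x+U_y=U'$ for general $x,y,z\in \langle C\rangle$. Three general points of $\p^r$ are general points of the span of a general curve section. Hence $U_z\subset U_x+U_y$ for general $z\in \p^r$, which is what we wanted.

Let $R$ be the coordinate ring of $\p^r$ and $J$ the ideal generated by $U'$. We have shown that all relations among the generators of the ideal of $\Sigma$ lift to $J$. So the first Koszul homology of the equations of $\langle C\rangle$ on $R/J$ vanishes, and these equations form a regular sequence. Therefore $R/J$ is a Cohen--Macaulay domain, and it defines a variety $W\supset X$ of dimension $n+1$ having $\Sigma$ as a linear section. This gives (i) or (ii).
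\end{proof}

\section{Varieties not cut out by quadrics}\label{sec:trig}

\begin{theorem}\label{thm:trig} Let $X$ satisfy $(*)$ and be as in Proposition \ref{prop:three}(i), with $n\geq 4$ and $(n,p)$ as in Theorem \ref{thm:main}. Then $X$ is rational, or it is of type (c) or (e).
\end{theorem}

\begin{proof} We look for a variable in which the equation of $X$ in $W$ is linear, since then $X$ is rational.

In the plane quintic case $n\geq 5$, and $X$ is a quintic in $W=\p(1^3,2^{n-1})$, with equation
$$
\sum_{i=0}^2x_iq_i(y)+\sum_j c_j(x)y_j+g(x)=0.
$$
The three quadratic forms $q_i$ in $n-1\geq 4$ variables have a non--trivial common zero. So, after a linear change, the equation has degree at most 1 in one of the $y_j$. This variable does occur, because $X$ is not a cone, and we are done.

In the trigonal case $W$ is the image of $\p(\bigoplus_{i=0}^n\O_{\p^1}(e_i))$, where $e_0\geq \dots\geq e_n\geq 0$ and $\sum e_i=p-2$. The strict transform of $X$ has degree 3 on the fibres and total degree $2p-2$, so its class is $3H-(p-4)F$. It is defined by a cubic form $G(t;x_0,\dots,x_n)$, in which the coefficient of $x_ix_jx_k$ is a form of degree $e_i+e_j+e_k-p+4$ in $t=(t_0,t_1)$. Since $x_0$ does not divide $G$, we have
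\begin{equation}\label{eq:e1}
3e_1\geq p-4.
\end{equation}

Suppose first that $e_n>0$, and let $x_k$ be the last variable occurring in $G$. If $k\leq 2$, then $X$ is covered by linear spaces of dimension $n-2$, against Lemma \ref{lem:star}. So $k\geq 3$. If $G$ is not linear in $x_k$, then
$$
e_0+e_{k-1}+e_k\geq e_0+2e_k\geq p-4.
$$
The other $n-2$ numbers $e_i$, among which is $e_1$, then add up to at most 2. Thus $n=4$ and $e_1=1$. By \eqref{eq:e1} we get $p=7$, so all $e_i$ are 1 and $G$ has constant coefficients. Then $X$ is the product of $\p^1$ and a cubic threefold, and it is rational or of type (c) by Remark \ref{rem:cubic}.

Suppose next that $e_n=0$. Let $m\geq 2$ be the number of positive $e_i$, and set $y=(x_m,\dots,x_n)$. Then $G$ has degree at most 2 in $y$. Collecting the monomials in the other variables, we see that its part of degree 2 in $y$ is given by
$$
a=\sum_i\max(0,e_i-p+5)
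$$
quadratic forms in $y$ with constant coefficients. If they have a non--trivial common zero, we conclude as in the plane quintic case. This certainly happens if $a<n+1-m$. For $p\geq 6$ one has $a\leq 2$ if $m=2$, $a\leq 1$ if $m=3$, and $a=0$ if $m\geq 4$, so the inequality holds. For $p=5$ one has $a=3$ and $m\leq 3$, so it holds unless $n=5$ and $m=3$.

We are left with $(e_i)=(1,1,1,0,0,0)$, where the part of $G$ of degree 2 in $y$ is $\sum_{i=0}^2x_iq_i(y)$ and the net of conics $\langle q_0,q_1,q_2\rangle$ has no base points. Now $G$ is a quadratic form in the five variables $(y,t)$. So $X$ is birational to a quadric threefold over the function field of the plane with coordinates $x_0,x_1,x_2$. If this quadric is smooth, it has a rational point by the Tsen--Lang theorem, and $X$ is rational. Otherwise it is a cone. The general conic of the net is smooth, so $t\neq 0$ at a vertex, say $t_1\neq 0$. The quadric is then a cone over its section $t_1=0$. Hence $X$ is birational to the product of $\p^1$ and the cubic fourfold $G(1,0;x_0,x_1,x_2,y)=0$, which contains the plane $x_0=x_1=x_2=0$ in its smooth locus. By Remark \ref{rem:cubic}, $X$ is rational or of type (e).
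\end{proof}

\section{Quadric sections of Del Pezzo varieties}\label{sec:dp}

This section is devoted to the proof of the following:

\begin{theorem}\label{thm:dp} Let $X=W\cap Q$ satisfy $(*)$ and be as in Proposition \ref{prop:three}(ii), with $n\geq 4$ and $(n,p)$ as in Theorem \ref{thm:main}. Then $X$ is rational, or it is of type (d) or (e).
\end{theorem}

\begin{lemma}\label{lem:vertex} If $W$ is a cone with a vertex $O\in X$, then $X$ is rational.
\end{lemma}

\begin{proof} Since $X$ is not a cone, $Q$ is smooth at $O$. So the projection from $O$ maps $X$ birationally onto the base of the cone $W$. This has degree $p-1\geq 4$ and elliptic curve sections, so its surface sections have $\kappa=-\infty$, and Theorem \ref{thm:CF} applies.
\end{proof}

Recall from \cite{BE} that the ideal of a Del Pezzo variety of degree 5 in $\p^r$ is generated by the five linearly independent components of
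\begin{equation}\label{eq:pf}
\mu(x)\wedge \mu(x),\qquad \text{where }\ \mu:\CC^{r+1}\longrightarrow {\textstyle\bigwedge^2}V\ \text{ is linear and }\dim (V)=5.
\end{equation}
The points of $\p(\ker \mu)$ are vertices. So, if the variety is not a cone, it is a linear section of the Grassmannian $G(2,V)$.

\subsection{Genus at least 7} The next lemma belongs to Fujita's classification of Del Pezzo varieties (see \cite{Fu}). We include a short proof.

\begin{lemma}\label{lem:fuj} Let $W$ be a Del Pezzo variety of dimension $w\geq 4$ and degree $d\geq 6$, not a cone. Then $w=4$ and $d=6$.
\end{lemma}

\begin{proof} The projection from a general point $P\in W$ maps $W$ birationally onto a Del Pezzo variety $W_1$ of degree $d-1$. This contains the image $L\cong \p^{w-1}$ of the tangent space $T_{W,P}$.

We claim that $W_1$ is not a cone. A vertex $v$ of $W_1$ would lie on $L$. Choose coordinates such that $x_0$ is the only one not vanishing at $P$, and let $z_i=0$ be the equations of $T_{W,P}$. As $W$ is cut out by quadrics, it satisfies equations $x_0z_i=q_i$, with $q_i$ independent of $x_0$. The derivation $\partial_v$ acts on the function field of the affine cone over $W_1$, and $\partial_vx_0=(\partial_vq_i)/z_i$ for all $i$. So $\partial_vx_0$ is a rational function on $W_1$ with at most a simple pole along $L$ and no other pole. It is constant, because the general curve section is elliptic and meets $L$ once. Then a non--zero constant vector field is tangent to the affine cone over $W$, i.e., $W$ is a cone, a contradiction.

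By iterating we reach a linear section $W_*$ of $G(2,V)$ of degree 5, containing a $\p^{w-1}$. The only linear spaces of dimension at least 3 in $G(2,V)$ are the spaces $\p(v\wedge V)\cong \p^3$, hence $w=4$. If $d\geq 7$, the last two projections produce two such spaces on $W_*$. They are distinct, because the intersection of a variety cut out by quadrics with a tangent space is a cone with vertex at the point of contact. Then $W_*$ contains $\p(v\wedge V)$ for all $v$ in a 2--dimensional subspace of $V$. These spaces fill up a fourfold in a $\p^6$, whereas $W_*$ is irreducible and spans a $\p^7$, a contradiction.
\end{proof}

Let now $p\geq 7$. By Lemma \ref{lem:fuj}, $W$ is a cone. By Lemma \ref{lem:vertex} we may assume that its vertex is disjoint from $Q$, so it is a single point. The base of the cone has dimension $n$ and is not a cone. Hence $n=4$, $p=7$ and $X$ is of type (d).

\subsection{Genus 6} Here $n\geq 5$, $r=n+4$, and $W$ is given by \eqref{eq:pf}. By Lemma \ref{lem:vertex} we may assume that $Q\cap \p(\ker \mu)=\emptyset$, so $\mu$ has rank at least 9.

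\begin{claim} There are a vector $v\neq 0$, a hyperplane $V_4\subset V$ containing $v$, and a plane $\Pi\subset X$ that $\mu$ maps isomorphically onto $\p(v\wedge V_4)$.
\end{claim}

\begin{proof}[Proof of the Claim] It suffices to find a $Q$--isotropic 3--dimensional subspace that $\mu$ maps into some $v\wedge V_4$. We look for it in a fixed $\CC^{10}\subset \CC^{r+1}$. Its existence is a closed condition on the pair $(\mu,Q)$, so we may assume that $\mu:\CC^{10}\to \bigwedge^2V$ is an isomorphism. Then $Q$ induces a quadratic form on the rank 4 bundle $T_{\p^4}(-2)$ over $\p(V)$, whose fibres are the spaces $v\wedge V$. The dual bundle has Chern classes $c_1=3h$, $c_2=4h^2$, $c_3=2h^3$. By \cite{HT}, the class of the locus where the form has rank at most 2 is $4(c_1c_2-c_3)=40h^3\neq 0$. So this locus is not empty. A quadric of rank at most 2 in $\p(v\wedge V)$ contains a plane, and this plane has the required form.
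\end{proof}

Let $X'\subset \p^{n+1}$ be the projection of $X$ from $\Pi$. As $X$ is cut out by quadrics, the closures of the fibres are linear spaces. We claim that the general one has dimension at most 1. Let $x\in X$ be general and write $\mu(x)=u_1\wedge u_2$. Since $X$ is non--degenerate, $A=\langle u_1,u_2\rangle$ neither contains $v$ nor lies in $V_4$. For $a\in V_4$, the bivector $u_1\wedge u_2+v\wedge a$ is decomposable only if $a\in \langle A,v\rangle\cap V_4$. This space has dimension 1 modulo $v$, whence the claim.

If the projection is birational, then $X'$ is the quadric $v\wedge \mu(x)\wedge \mu(x)=0$, and $X$ is rational. Otherwise $X$ is birational to $X'\times \p^1$, and $X'$ has codimension 2. By Theorem \ref{thm:CF} it is enough to prove that its general surface section $S'$ has $\kappa(S')=-\infty$.

Suppose not. The preimage of $S'$ is the section $Y_0$ of $X$ with a general $\p^7\supset \Pi$. By Bertini's theorem $Y_0$ is an integral threefold. It is covered by lines and its general hyperplane section is birational to $S'$. By Lemma \ref{lem:kod} this section is a K3 surface with Du Val singularities, and by Lemma \ref{lem:star} applied to $Y_0$, the threefold $Y_0$ is a cone. A vertex $O$ lies on $\Pi$, for otherwise $Y_0$ would contain $\langle O,\Pi\rangle$. So the $\p^7$ lies in the Zariski tangent space $T_{X,O}$, for some $O\in \Pi$. On the other hand $T_{X,O}\neq \p^r$ for all $O$, because $X$ is cut out by quadrics and is not a cone. For fixed $O$, the spaces $\p^7\supset \Pi$ contained in $T_{X,O}$ thus form a family of codimension at least 5. As $\dim (\Pi)=2$, this contradicts the generality of the $\p^7$.

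\subsection{Genus 5} Here $n\geq 5$ and $X\subset \p^{n+3}$ is a complete intersection of three quadrics, any two of which define a Del Pezzo variety $W$. The family of planes on $X$ has expected dimension $3(n-5)\geq 0$, so $X$ contains a plane by \cite[Thm. 2.1]{DM}. Take coordinates $x\in \CC^{n+1}$, $y\in \CC^3$ in which this plane is $x=0$. The equations of $X$ are
$$
A(x)y+q(x)=0,
$$
where $A$ is a $3\times 3$ matrix of linear forms and $q=(q_1,q_2,q_3)$ is a vector of quadratic forms. If $\det (A)\neq 0$, we solve for $y$, and $X$ is rational. Otherwise we use the classification of linear spaces of matrices of rank at most 2 (see \cite[Thm. 1.1]{EH}). After constant row and column operations, $A$ has a zero column, or a zero $2\times 2$ block, or a zero row, or it is skew--symmetric with three independent entries.

A zero column is impossible, because $X$ is not a cone. If there is a zero $2\times 2$ block, two of the quadrics have a common vertex on $X$, and Lemma \ref{lem:vertex} applies.

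Suppose the third row is zero. If $A$ has rank 2 at the general point of the irreducible quadric $\{q_3=0\}\subset \p^n$, then $X$ is birational to the product of this quadric and $\p^1$. Otherwise the signed $2\times 2$ minors of the first two rows are $c_iq_3$, with $c_i\in \CC$. If $c\neq 0$, then $Ac=0$, which gives a zero column. If $c=0$, then $A$ has rank at most 1, so it can be reduced to a single row or column, and there is a zero $2\times 2$ block.

In the skew--symmetric case the equations take the form
\begin{equation}\label{eq:skew}
y\times u+q(x)=0,\qquad u=(x_1,x_2,x_3),
\end{equation}
where $\times$ is the vector product. Off $u=0$, the variety $X$ is an affine line bundle over the cubic $X'=\{u\cdot q=0\}\subset \p^n$. So $X'$ is integral and $X$ is birational to $X'\times \p^1$.

Suppose there is a point $v\in \p^n$ at which $u=q=0$, as is always the case for $n\geq 6$. Then $X'$ is singular at $v$. If $v$ were a vertex, we would have $u\cdot \partial_vq=0$, hence $\partial_vq=-c\times u$ for some $c\in \CC^3$, and $(x,y)=(v,c)$ would be a vertex of $X$. So $v$ is a double point and $X$ is rational. If there is no such $v$, then $n=5$ and $X'$ is smooth along the plane $u=0$. By Remark \ref{rem:cubic}, $X$ is rational or of type (e). This ends the proof of Theorem \ref{thm:dp}.

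\section{Tangential projections}\label{sec:tan}

\begin{theorem}\label{thm:tan} Let $X$ satisfy $(*)$ and be as in Proposition \ref{prop:three}(iii), with $n\geq 4$. Then $X$ is rational.
\end{theorem}

\begin{proof} Take a general flag $P\in Y\subset Z\subset X$, where $Y$ and $Z$ are linear sections of dimensions 3 and 4. Let $T\cong \p^4$ be the tangent space to $Z$ at $P$, and let
$$
\tau: X\dashrightarrow X'\subset \p^{n+p-7}
$$
be the projection from $T$. It restricts to the tangential projections of $Y$ and of $Z$ at $P$.

Let $\widetilde Z$ be the blow--up of $Z$ at $P$, with exceptional divisor $E\cong \p^3$. Set $M=H-2E$, where $H$ is the hyperplane class. The system $|M|$ defines $\tau$ on $\widetilde Z$, and it cuts out on $E$ a system of quadrics $II$, the second fundamental form. As $Z$ is cut out by quadrics, $II$ is the restriction of $U$ to $T$. So $Z\cap T$ consists of $P$ and of the lines of $Z$ through $P$, and these lines correspond to the base points of $II$. There is no such line on $Y$ by Lemma \ref{lem:star}, hence there are finitely many on $Z$.

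The next claim adapts a familiar argument on varieties with property $N_2$ (cf. \cite{EGHP}).

\begin{claim}\label{cl:conic} Let $V$ be either $Y$ or $Z$, and suppose that $\tau_{|V}$ is not birational onto its image. Then for general $Q\in V$ there is a plane $\Lambda\subset \langle T_{V,P},Q\rangle$ such that $V\cap \Lambda$ is either a smooth conic through $P$ and $Q$, or the union of a line through $P$ and a line through $Q$. In particular $\tau_{|V}$ is not generically finite.
\end{claim}

\begin{proof}[Proof of the Claim] There is a point $Q'\neq Q$ of $V\setminus T$ with $\tau(Q')=\tau(Q)$. The line $PQ$ is not contained in $V$, so it does not contain $Q'$. The plane $\Lambda=\langle P,Q,Q'\rangle$ meets $T_{V,P}$ in a line $t$ through $P$. The conics cut out by $U$ on $\Lambda$ pass through $Q,Q'$ and are tangent to $t$ at $P$. So they belong to the pencil spanned by $t+QQ'$ and $PQ+PQ'$, which has no fixed component and no other singular member.

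Suppose $U$ cuts out the whole pencil. Choose a basis $q_1,q_2,\dots$ of $U$ such that $q_i$ vanishes on $\Lambda$ for $i\geq 3$. As $q_1,q_2$ are coprime on $\Lambda$, in any linear relation $\sum l_iq_i=0$ the forms $l_1,l_2$ vanish on $\Lambda$. Then $U_x$ has codimension at least 2 for all $x$ on the general secant line $PQ$, a contradiction. So $V\cap \Lambda$ is a conic of the pencil, other than $PQ+PQ'$.
\end{proof}

On the blow--up of $Y$ at $P$, the class $M$ is anticanonical and base point free, and $M^3=2p-10>0$. So $\tau_{|Y}$ is generically finite, hence birational onto its image by Claim \ref{cl:conic}. By Bertini's theorem and adjunction, the general curve section of $\tau(Y)$ has geometric genus $p-4\geq 3$.

\begin{claim} The map $\tau:X\dashrightarrow X'$ is birational.
\end{claim}

\begin{proof}[Proof of the Claim] Since $Z$ is a general fourfold section of $X$ whose span contains $T$, it suffices to prove that $\tau_{|Z}$ is birational onto its image. Suppose not. By Claim \ref{cl:conic}, the image of $Z$ has dimension 3, so it equals $\tau(Y)$.

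Assume that the conic in Claim \ref{cl:conic} is smooth for general $(P,Q)$. It is contracted by $\tau$, and its tangent direction at $P$ is not a base point of $II$. So $II$ maps $E$ dominantly to $\tau(Y)$. Then the general curve section of $\tau(Y)$ is dominated by a component of a complete intersection of two quadrics in $\p^3$. It has therefore genus at most 1, a contradiction.

Otherwise, fix a general $Q\in Z$ and let $P$ vary. Among the finitely many lines through $Q$ there is one, say $\ell$, such that the lines of $Z$ meeting $\ell$ cover $Z$. By semicontinuity, all points of $\ell$ outside a finite set lie on finitely many lines, and these lines sweep out at most a surface. So the lines through a single point of $\ell$ cover $Z$. Thus $Z$ is a cone, against Lemma \ref{lem:star}.
\end{proof}

If $p=7$, then $X'=\p^n$ and we are done. Let $p\geq 8$. The general surface section of $X'$ is birational to the section $S$ of $Z$ with two general hyperplanes containing $T$. Since $\dim (Z\cap T)\leq 1$, the surface $S$ is integral. Its embedding dimension at $P$ is 4, so $\kappa(S)=-\infty$ by Lemma \ref{lem:kod}. By Theorem \ref{thm:CF}, $X$ is rational, unless $p=8$ and $X'$ is a non--rational cubic hypersurface.

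Suppose we are in this last case. The image $Z'$ of $Z$ is a general fourfold section of $X'$. By Remark \ref{rem:cubic} it is a smooth cubic fourfold or a cone over a smooth cubic threefold. So $Z'$ has canonical singularities, and each of its hyperplane sections either has at most isolated singularities, or is a cone over a cubic surface with at most isolated singularities.

\begin{claim}\label{cl:sigma} The system $II$ maps $E$ birationally onto a hyperplane section $\Sigma$ of $Z'$. Two general quadrics of $II$ meet along a smooth elliptic curve $\Gamma$.
\end{claim}

\begin{proof}[Proof of the Claim] Let $M_i'=\{s_i=0\}$, for $1\leq i\leq 3$, be general hyperplane sections of $Z'$, and let $M_i\in |M|$ be their transforms. There is a rational 4--form $\Omega$ on $Z'$ with divisor $-\sum M_i'$. Since $Z'$ is canonical, the divisor of $\Omega$ on $\widetilde Z$ is $D-\sum M_i$, where $D$ is effective and independent of the $s_i$. From $K_{\widetilde Z}\sim -2M-E$ we get $D+E\in |M|$. So $D+E$ corresponds to a hyperplane section $\Sigma=\{s=0\}$ of $Z'$, which contains the image of $E$. The form $(s_3/s)\Omega$ has divisor
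$$
-E-M_1-M_2\ \text{ on }\widetilde Z,\qquad -\Sigma-M_1'-M_2'\ \text{ on }Z'.
$$
Take its residue $\omega$ on the smooth cubic surface $S'=M_1'\cap M_2'$. The divisor of $\omega$ is $-\Gamma'$, where $\Gamma'=\Sigma\cap S'$ is a smooth plane cubic. As $\Gamma'$ is smooth, no exceptional curve over $S'$ is a pole of $\omega$. On the other hand, on the birational model $M_1\cap M_2$, the form $\omega$ has a pole along every component of $\Gamma=E\cap M_1\cap M_2$, which is a reduced curve by Bertini's theorem. Hence $\Gamma$ is irreducible and is mapped birationally to $\Gamma'$. It is smooth, since its arithmetic genus is 1. As $\Gamma'$ is a general curve section of $\Sigma$, the claim follows.
\end{proof}

The threefold $\Sigma$ is not a cone over a cubic surface with at most isolated singularities. Otherwise its general hyperplane section through the vertex would be an elliptic cone, while by Claim \ref{cl:sigma} it is birational to a component of a quadric. So $\Sigma$ has at most isolated singularities.

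On $\Gamma$ the system $II$ has a fixed divisor $B$ of degree $8-3=5$. A general quadric containing $\Gamma$ is smooth. Blow it up successively at the five points of $B$, on the strict transforms of $\Gamma$. We get a weak Del Pezzo surface of degree 3, whose anticanonical model is a general hyperplane section of $\Sigma$. This is smooth, so there are no $(-2)$--curves. Hence $B$ consists of five distinct points, no four of which are coplanar.

Now the linear form $s$ has multiplicity at least 3 at the general point $P$ of $Z$. Recall that, at a general point, the partial derivatives of the leading forms of hyperplane sections of multiplicity $k$ are leading forms of hyperplane sections of multiplicity $k-1$, or zero. This is seen by differentiating with respect to the point (see \cite[\S 1]{GH}). So there is a non--zero cubic form on $E$ with all its partial derivatives in $II$, and it is singular at the points of $B$. We may take these to be the four coordinate points and $(1,1,1,1)$. The cubic is then $\sum_i a_i\prod_{j\neq i}x_j$, with $\sum_{i\neq k}a_i=0$ for all $k$. Thus it is zero, and this contradiction finishes the proof.
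\end{proof}

\section{Rationality of threefolds}\label{sec:three}

A Fano threefold with canonical Gorenstein singularities has a crepant model with terminal factorial singularities (see \cite[\S 4]{P0}). So, for $n=3$, it suffices to prove the following:

\begin{theorem}\label{thm:three} Let $T$ be a non--rational projective threefold with terminal factorial singularities. Assume that $H=-K_T$ is nef and big, that $|H|$ defines a birational map, and that $p=\frac 12H^3+1\geq 10$. Then $T$ is a smooth cubic threefold or its blow--up along a line.
\end{theorem}

\begin{proof} The system $|H|$ is base point free and maps $T$ onto an anticanonically embedded Fano threefold $X\subset \p^{p+1}$ with canonical singularities (see \cite[\S 2]{P0}). Such a threefold is rational if it is trigonal with $p\geq 8$, or if it is non--trigonal with $p\geq 7$ and contains a plane (see \cite[Thms. 3.1 and 4.2]{C} and \cite{PCS}). So $X$ is cut out by quadrics and contains no plane.

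Moreover $X$ is not singular along a line. Indeed, the projection from a line of $X$ has linear fibres, so it is birational, because $X$ is not covered by lines. If the line were singular, the general hyperplane section through it would not be normal, and $X$ would be rational by Lemma \ref{lem:kod} and Theorem \ref{thm:CF}.

We will also use that a threefold is rational if it is fibred over $\p^1$ in rational surfaces, the general one being smooth with $K^2\geq 5$ (see \cite[\S 4]{Is}).

We argue by induction on the Picard number. Let $f:T\to B$ be a $K_T$--negative extremal contraction. We go through the list of such contractions in \cite{Cu} (see also \cite[\S 2.4]{P1}).

\medskip\noindent\emph{Case 1: $f$ is birational.} Here we follow \cite[\S 4]{P0}. The map $f$ contracts a divisor $G$. The threefold $B$ is terminal and factorial, since in the only other case $G$ is mapped to a plane in $X$. We have $f^*(-K_B)=H+aG$ with $a>0$. So $-K_B$ is big, and it is nef unless $\Gamma=f(G)$ is a curve with $-K_B\cdot \Gamma<0$. In that case $f$ is the blow--up of $\Gamma$, and
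$$
0\leq H^2\cdot G=-K_B\cdot \Gamma+2-2p_a(\Gamma)\leq 1.
$$
The fibres of $G\to \Gamma$ are mapped to lines of $X$. So $G$ is mapped to a plane, or it is crepantly contracted to a line, along which $X$ is singular. Both cases have been excluded.

Thus the induction hypothesis applies to $B$. As $|-K_B|$ is base point free, we have $12\leq h^0(H)<h^0(-K_B)$. Hence $B$ is a smooth cubic and $h^0(-K_B)=15$. Being singular at a point imposes 4 conditions on quadric sections of $B$, and containing an irreducible curve other than a line imposes at least 5. So $f$ is the blow--up of a line.

\medskip\noindent\emph{Case 2: $B$ is a point.} By \cite[Thm. 1.1]{P1}, a non--rational terminal factorial Fano threefold with Picard number 1 has index 1 and genus at most 8, or it has index 2 and genus 5 or 9, or it is a smooth cubic. So $T$ is a smooth cubic.

\medskip\noindent\emph{Case 3: $B=\p^1$.} The generic fibre is a smooth Del Pezzo surface of degree $d\leq 4$, with Picard number 1 over $\CC(t)$. Since $|H|$ is birational, $d\geq 3$. Since $X$ is cut out by quadrics, the image of a general fibre does not lie in a $\p^3$. So $d=4$ and
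$$
\E=f_*\O_T(H)=\bigoplus_{i=0}^4\O(e_i),\qquad e_0\geq \dots\geq e_4\geq 0,\quad \sum e_i=p-3.
$$
The bundle $f_*\O_T(2H)$ has rank 13 and $5p$ sections, hence degree at most $5p-13$. As $\deg (S^2\E)=6(p-3)$, the kernel of $S^2\E\to f_*\O_T(2H)$ is $\O(b_1)\oplus \O(b_2)$, with $b_1\geq b_2$ and $b_1+b_2\geq p-5$. It gives two quadratic forms $Q_1,Q_2$ defining the generic fibre, and the coefficient of $x_ix_j$ in $Q_k$ has degree $e_i+e_j-b_k$. Write
$$
\det (\lambda Q_1+\mu Q_2)=\sum_{j=0}^5a_j\lambda^{5-j}\mu^j,\qquad \deg (a_j)=2p-6-(5-j)b_1-jb_2.
$$
This binary form has simple roots, so $a_0$ and $a_1$ are not both zero. Hence $4b_1+b_2\leq 2p-6$. Then $\frac {p-5}2\leq b_1\leq \frac {p-1}3$, and the only possibilities are
$$
(p,b_1,b_2)=(10,3,2),\quad (11,3,3),\quad (13,4,4).
$$

Let $p=11$. If $e_3\leq 1$, the generic fibre contains the line $x_0=x_1=x_2=0$. If $e_3\geq 2$, then $(e_i)=(2,2,2,2,0)$ and the generic fibre is a cone. Both cases are impossible.

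If $p=10$, then $a_0=0$ for degree reasons. If $p=13$, all $a_j$ are constant, and we obtain $a_0=0$ by a constant change of $Q_1,Q_2$. In both cases $a_1$ is a non--zero constant, so $Q_1$ has rank 4 at every point of $\p^1$. Its two families of planes define an \'etale, hence trivial, double cover of $\p^1$. So the generic fibre has a Galois invariant class of conics, which is again impossible.

\medskip\noindent\emph{Case 4: $B$ is a surface.} Then $B$ is smooth and rational, and $f$ is a flat conic bundle with no rational section. Its discriminant $\Delta$ is reduced, because $T$ has isolated singularities. Set $\E=f_*\O_T(H)$ and let $\xi$ be the tautological class of $\p(\E)$. By adjunction,
$$
c_1(\E)=-3K_B-\Delta,\qquad T\in |2\xi+2K_B+\Delta|,\qquad f_*(H^2)=-4K_B-\Delta.
$$

We recall from \cite[\S 5]{P0} why $-K_B$ is nef. If $\Gamma$ is an irreducible curve with $K_B\cdot \Gamma>0$, then $\Delta\cdot \Gamma\leq -4K_B\cdot \Gamma$. So $\Gamma\subset \Delta$ and $(K_B+\Delta)\cdot \Gamma<0$. But
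\begin{equation}\label{eq:disc}
(K_B+\Delta)\cdot \Gamma\geq 0\quad \text{for every component $\Gamma$ of $\Delta$}.
\end{equation}
Otherwise $\Gamma\cong \p^1$ would meet the rest of $\Delta$ in at most one point. The double cover of $\Gamma$ given by the components of the fibres would then split, and $f$ would not be extremal. Hence $-K_B$ is nef, and so $B$ is $\FF_0$ or $\FF_2$, or it has a birational morphism to $\p^2$.

Let $\ell$ be a general member of $|-\frac 12K_B|$ in the first two cases, and the preimage of a general line in the third. As $\E$ is generically generated by its sections, $\E_{|\ell}=\bigoplus \O(a_i)$ with $a_1\geq a_2\geq a_3\geq 0$. Moreover
\begin{equation}\label{eq:sum}
12\leq h^0(\E)\leq \sum_{k\geq 0}h^0(\E(-k\ell)_{|\ell}).
\end{equation}

Let $B$ be $\FF_0$ or $\FF_2$. Over a general line $c$ of a ruling lies a smooth surface with $K^2=8-\Delta\cdot c$, so $\Delta\cdot c\geq 4$. By \eqref{eq:disc}, $\Delta$ is non--negative on the $(-2)$--curve of $\FF_2$. Therefore $\Delta\cdot \ell\geq 8$ and $\sum a_i=12-\Delta\cdot \ell\leq 4$. As $\ell^2=2$, a summand $\O(a)$ contributes $1,2,4,6,9$ to the sum in \eqref{eq:sum} for $a=0,1,2,3,4$. So the sum is at most 11, a contradiction.

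Thus $B$ dominates $\p^2$. Set $d=\Delta\cdot \ell$. If $d\leq 3$, a general pencil of lines gives a fibration in surfaces with $K^2\geq 5$. If $d=4$, we get the same by taking the lines through a general point $o$ of the plane discriminant curve, and contracting on each surface a fixed component of $f^{-1}(o)$. So $d\geq 5$ and $\sum a_i=9-d\leq 4$.

Over $\ell$, the coefficient of $x_ix_j$ in the equation of $T$ has degree $a_i+a_j+d-6$. If $d=5$ and $a_3=0$, then $x_1=x_2=0$ is a section over the generic line of a pencil, which is impossible. The sum in \eqref{eq:sum} is $\sum \binom {a_i+2}2$, so the only cases left are
$$
d=6,\ (a_i)=(3,0,0),\qquad \text{and}\qquad d=5,\ (a_i)=(2,1,1).
$$
In both, equality holds in \eqref{eq:sum}. Hence all sections of $\E(-k\ell)_{|\ell}$ lift to $B$ for $k\geq 0$, and there is a map $\bigoplus \O_B(a_i\ell)\to \E$ that is an isomorphism along $\ell$. It is then an isomorphism over the complement of a finite subset of $\p^2$, and it is bijective on global sections. There $T$ has equation $\sum g_{ij}(u)x_ix_j=0$, where $g_{ij}$ is a form of degree $a_i+a_j+d-6$ in the coordinates $u$ of $\p^2$.

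If $d=6$, setting $x_1=0$ leaves a binary form with constant coefficients, so $f$ has a rational section, a contradiction. If $d=5$, setting $x_1=1$ gives a cubic threefold, with coordinates $(u,x_2,x_3)$, that is birational to $T$ and contains the line $u=0$. It is smooth by Remark \ref{rem:cubic}, and $|H|$ becomes the system of quadrics through the line. So $X$ is the blow--up of the cubic along the line. As $X$ is smooth, $T=X$.
\end{proof}

\section{Conclusion of the proof and examples}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}] By \S \ref{ssec:red} we may assume $(*)$. If $n=3$, apply Lemma \ref{lem:star} and Theorem \ref{thm:three}. If $n\geq 4$, apply Proposition \ref{prop:three} and Theorems \ref{thm:trig}, \ref{thm:dp} and \ref{thm:tan}. For the last assertion, note that $h^1(\O_X)=0$. So, under either hypothesis, a desingularization of $X$ is regular, and the curve $B$ is rational.
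\end{proof}

If cones are allowed, we get a bound that does not depend on the dimension.

\begin{corollary} Let $X$ be a Fano variety of dimension $n\geq 3$ with canonical singularities and $-K_X\sim (n-2)H$, where $H$ is very ample and $H^n=2p-2$. If $p\geq 11$, then $X$ is rational, unless $p=13$ and $X$ is the anticanonical model of a smooth cubic threefold or a cone over it.
\end{corollary}

\begin{proof} By Kodaira vanishing, $|H|$ embeds $X$ as a variety with canonical curve sections. Write $X$ as a cone, with possibly empty vertex, over a variety $X_0$ that is not a cone. By \cite{Z}, $X_0$ is rationally connected. If $\dim (X_0)\leq 2$ it is rational, and otherwise Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark}\label{rem:sharp} The exceptions (a)--(d) cannot be removed. The threefolds of types (a) and (b) are never rational, by \cite{CG}. The very general fourfold of type (c) is not rational, because the very general cubic threefold is not stably rational (see \cite{EGS}). Type (d) includes the Verra fourfolds, i.e., the double covers of $\p^2\times \p^2$ branched along a divisor of bidegree $(2,2)$. The very general one is not rational, by work of Gu\'er\'e and Fay (see \cite[\S 7]{Fay}). There are also smooth non--rational fourfolds of genus 6 (see \cite{BMP}) and of genus 5 (see \cite{HPT}).

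Type (e) occurs for every smooth cubic fourfold $V$ containing a plane. Write $V=\{u\cdot q=0\}$ and define $X\subset \p^8$ by \eqref{eq:skew}. Off the plane $x=0$, this is an affine line bundle over an open subset of $V$, and no point of that plane is a vertex. So $X$ has canonical curve sections, is not a cone, and is birational to $V\times \p^1$. We do not decide whether these products are rational. By Theorem \ref{thm:main}, this is the only obstacle to lowering the bound from 6 to 5 in dimension 5.
\end{remark}

\begin{remark} In \cite{C} the anticanonical system of a Fano threefold is only required to be base point free. Hyperelliptic Fano threefolds of genus $p\geq 10$ are rational (see \cite{PCS} and \cite[Thm. 2.2]{C}). So (a) and (b) are the only non--rational Fano threefolds of genus $p\geq 10$ in that sense as well. We have not considered hyperelliptic varieties of dimension $n\geq 4$.
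\end{remark}

\end{document}
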